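\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\epsilon}

\title{A direct construction of canonical solutions to\\ non-translation invariant singular SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
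We give a short proof of Singh's theorem that the g-PAM, $\phi^4_2$, $\phi^4_3$ and KPZ equations, posed for a parabolic operator with variable coefficients, can be renormalised by constant multiples of explicit functions of the principal coefficient, with a limit that does not depend on the covariant regularisation of the noise. The proof uses no regularity structures, parametrix expansion or estimates on Feynman diagrams. The $\phi^4$ and KPZ equations are treated together by one induction, in which fluctuations are controlled by a moment bound for sums of independent variables. A change of unknown reduces g-PAM to a classical equation.
\end{abstract}

\tableofcontents

\section{Introduction}

For operators with constant coefficients, subcritical singular SPDEs are covered by the general theory of \cite{Hai14,BHZ19,CH16,BCCH21}. Here we consider equations on the torus $\T^d$ of the form
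\begin{equation}\label{eq:main}
(\partial_t-L)u=F(u,\nabla u,\xi),\qquad
L=\sum_{i,j=1}^d a_{ij}(x,t)\partial_i\partial_j+\sum_{i=1}^d b_i(x,t)\partial_i+c(x,t),
\end{equation}
with $A=(a_{ij})$ uniformly elliptic. The new difficulty is already visible for $F=-u^3+\xi$. The variance of the regularised linear solution depends on the point, so the counterterm has to be a function, and convergence alone determines it only up to adding another function.

Singh \cite{Sin23} showed that for the g-PAM, $\phi^4_2$, $\phi^4_3$ and KPZ equations the counterterms can be taken to be constants times explicit functions of $A$. He also showed that, within a natural class of regularisations, the limit does not depend on the one chosen. We give a new proof of these results, which are Theorems~\ref{thm:pam}, \ref{thm:phi} and~\ref{thm:kpz} below.

\subsection{Scaling heuristics}

If $A$ is constant, the substitution $x=A^{1/2}x'$ turns $\sum a_{ij}\partial_i\partial_j$ into the Laplacian and multiplies white noise by $\det(A)^{-1/4}$. A counterterm for $\phi^4$ that involves $\ell$ copies of the noise is therefore proportional to $\det(A)^{-\ell/4}$. If $A$ varies, freezing it at scale $r$ produces a relative error $O(r)$, which is enough to handle logarithmic divergences. For divergences of order $\eps^{-1}$ one needs an error $O(r^2)$. We obtain it by rescaling the operator with a parameter $\delta$ that may be negative. The rescaled kernels are smooth in $\delta$, and $\delta\mapsto-\delta$ is a spatial reflection, so variances are even in $\delta$.

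Fluctuations obey an equally simple rule. The contribution of scale $r_j=2^{-j}$ to a term of the perturbation series has size $r_j^\theta$, for an exponent $\theta$ given by power counting. With compactly supported kernels it depends only on the noise within distance $O(r_j)$. Its average over a parabolic ball of radius $r_n\ge r_j$ is then an average of $(r_n/r_j)^{d+2}$ finitely dependent variables, and fluctuates by
\[
r_j^{\theta}\,(r_j/r_n)^{(d+2)/2}.
\]
This is summable over $j\ge n$ as soon as $\theta>-(d+2)/2$, which holds for every term we meet. Only expectations can diverge, and the counterterms remove those. Proposition~\ref{prop:main} turns this into a proof.

\subsection{Non-translation invariant SPDEs and the renormalisation group}

The proof in \cite{Sin23} identifies the divergent part of each Feynman diagram from the parametrix expansion of the heat kernel. It relies on \cite{Hai14,BB26,HS23} for the solution theory, the renormalised equation and the remaining stochastic estimates. Broux, Singh and Steele \cite{BSS25} later proved convergence of models in the full subcritical regime, by freezing coefficients at the level of the model and taking a translation invariant BPHZ theorem as input. None of these results is used here, but the comparison with frozen coefficients and the cancellation by reflection are ideas from \cite{Sin23,BSS25}.

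Our framework is the renormalisation group approach of Kupiainen \cite{Kup16,KM17} and Duch \cite{Duc25,Duc25n}; see \cite{FG26} for a discrete flow in a hierarchical model. From it we take the effective force, the order of the induction, the renormalisation conditions and the use of a remainder at each scale. In \cite{FMM26} the flow approach is applied to the harmonic oscillator by comparison with the Laplacian. Duch's stochastic estimates come from a hierarchy of flow equations for joint cumulants. We replace this hierarchy by the independence argument above, in the spirit of finite range decompositions \cite{BGM04} and of concentration arguments in homogenisation \cite{AKM19}. We also use the effective force at scale $r$ only at times $t\gtrsim r^2$, so that rough initial data need no separate expansion.

Smoothness of heat kernels in parabolically rescaled variables is classical \cite{Mel93}. The change of unknown for g-PAM is that of Doss and Sussmann \cite{Dos77,Sus78}. Its exponential version was used for singular SPDEs in \cite{HL15,JP21}.

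\subsubsection*{Structure of the article}
Section~\ref{sec:heat} decomposes the heat kernel into scales. Section~\ref{sec:counter} defines the counterterms and proves the stochastic estimates. Section~\ref{sec:sol} bounds the solutions of the $\phi^4$ and KPZ equations, and Section~\ref{sec:results} states and proves the main results. From the literature we need only textbook facts: classical parabolic theory \cite{Fri64}, embeddings and products in Besov spaces \cite{BCD11}, equivalence of moments in a Wiener chaos, Kolmogorov's criterion and the Marcinkiewicz--Zygmund inequality.

\subsubsection*{Scope for generalisation}
More singular equations would require higher Taylor coefficients in $\delta$ in Step~4 of Proposition~\ref{prop:main}. We do not pursue this. Nor do we revisit the complements to the three theorems in \cite{Sin23}, such as Lipschitz dependence on $L$ and non-covariant regularisations.

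\section{Heat Kernels}\label{sec:heat}

For $z=(x,t)\in\R^{d+1}$, $\delta\in\R$ and $n\in\mathbb Z$ we write
\[
|z|=|x|+|t|^{1/2},\quad S_\delta z=(\delta x,\delta^2t),\quad \bar z=S_{-1}z,\quad D=d+2,\quad r_n=2^{-n}.
\]
Balls $B(z,r)$ refer to $|\cdot|$, and time derivatives count twice in the length $|\bl|$ of a multi-index. The norm of the H\"older--Besov space $\cC^\eta(\T^d)$ is $\|\cdot\|_\eta$. We identify kernels with integral operators.

\begin{assumption}
The coefficients of $L$ are smooth, $\mathbb Z^d$-periodic in $x$, and bounded together with all their derivatives. The matrix $A$ is symmetric and uniformly positive definite.
\end{assumption}

Boundedness is no restriction, since the theorems involve only a bounded time interval. We write $A^{-1}=(a^{ij})$ and $\vartheta^z(x)=\langle x,A(z)^{-1}x\rangle$. Let $\Gamma(z,z')$ be the fundamental solution of $\partial_t-L$ on $\R^{d+1}$, and $\Gamma_{t,s}$ the evolution operator from time $s$ to time $t$.

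\subsection{Behaviour close to the diagonal}

\begin{lemma}\label{lem:heat}
There is a smooth function $\mathsf p(w,\delta,x)$ on $\R^{d+1}\times\R\times\R^d$ such that
\[
\Gamma\big(w,w-S_r(x,1)\big)=r^{-d}\mathsf p(w,r,x)\qquad(r>0).
\]
All its derivatives decay faster than any power of $|x|$, uniformly in $w$ and locally uniformly in $\delta$. Moreover,
\[
\mathsf p(w,-\delta,-x)=\mathsf p(w,\delta,x),\qquad
\mathsf p(w,0,x)=(4\pi)^{-d/2}\det A(w)^{-1/2}e^{-\vartheta^w(x)/4}.
\]
\end{lemma}

\begin{proof}
Let $L^{w,\delta}$ be the operator whose coefficients are $a_{ij}$, $\delta b_i$ and $\delta^2c$, evaluated at $w+S_\delta z$. Let $\Gamma^{w,\delta}$ be its fundamental solution and set $\mathsf p(w,\delta,x)=\Gamma^{w,\delta}(0,(-x,-1))$. The three identities hold because $L^{w,r}$ is a rescaling of $L$, $L^{w,-\delta}$ is the reflection of $L^{w,\delta}$, and $L^{w,0}$ has constant coefficients.

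The function $p(x,s)=\Gamma^{w,\delta}(0,(x,-s))$ solves $\partial_sp=(L^{w,\delta})^*p$, with coefficients at time $-s$ and a Dirac mass as initial datum. For this equation with a source $f$, the energy estimate in $H^k_l=\langle x\rangle^{-l}H^k(\R^d)$ reads
\[
\|p\|_{L^\infty H^k_l}+\|p\|_{L^2H^{k+1}_l}\lesssim\|p(0)\|_{H^k_l}+\|f\|_{L^2H^{k-1}_l}\qquad(k,l\in\mathbb Z)
\]
on the time interval $[0,1]$. A derivative of $p$ in $(w,\delta)$ solves the same equation with zero initial datum. Its source consists of second order operators with polynomially growing coefficients, applied to lower derivatives of $p$. By induction, using difference quotients, all these derivatives exist and are bounded in $L^2H^{1-d}_l$ for every $l$. Multiplying by a cutoff that vanishes near $s=0$ and repeating this induction gains one derivative in $x$. Iterating, all $(w,\delta)$-derivatives of $p(\cdot,1)$ are bounded in every $H^k_l$.
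\end{proof}

Thus the kernel of $\Gamma_{t,s}$ is a Schwartz function at scale $\sqrt{t-s}$, and its total mass is a smooth function of $(x,t,\sqrt{t-s})$. This gives the usual smoothing estimates: for $0<t-s\le1$ and $0<|\eta|<1$,
\begin{equation}\label{eq:smooth}
\|\partial^{\bl}\Gamma_{t,s}v\|_{L^\infty}\lesssim(t-s)^{\frac{\eta-|\bl|}2}\|v\|_\eta,\qquad
\|\Gamma_{t,s}v\|_{\eta'}\lesssim(t-s)^{\frac{\eta-\eta'}2}\|v\|_\eta,
\end{equation}
whenever $|\bl|>\eta$ and $\eta'\ge\eta$ is positive and not an integer. (For $\eta>0$ subtract $v(x)$ under the integral. The second bound follows by interpolation.)

\subsection{Covariant regularisations}

Let $\phi\in C_c^\infty(\R)$ be even with integral one, and put $\phi^\eps=\eps^{-2}\phi(\eps^{-2}\cdot)$ for $\eps\in(0,1]$. Let $\rho\in C_c^\infty([0,\infty))$ satisfy $\int_{\R^d}\rho(|x|^2)dx=1$. The regularisations of \cite{Sin23} are $\xi_\eps=\varrho_\eps\xi$, where $\varrho_\eps(z,z')$ is one of
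\begin{equation}\label{eq:reg}
\phi^\eps(t-t')\,\Gamma\big(z,(x',t-\eps^2)\big),\qquad
\frac{\phi^\eps(t-t')}{\eps^{d}\det A(z)^{1/2}}\,\rho\Big(\frac{\vartheta^z(x-x')}{\eps^2}\Big).
\end{equation}
Spatial white noise is regarded as constant in time, so that $\phi$ integrates out.

By Lemma~\ref{lem:heat}, in both cases $\varrho_\eps(z,z-S_\eps y)=\eps^{-D}\mathsf m(z,\eps,y)$, where $\mathsf m(z,\delta,y)$ is smooth for $|\delta|\le1$, all its derivatives decay rapidly in $y$, and
\begin{equation}\label{eq:m}
\mathsf m(z,-\delta,\bar y)=\mathsf m(z,\delta,y),\qquad
\mathsf m(z,0,(x,s))=\phi(s)\det A(z)^{-1/2}\rho(\vartheta^z(x)).
\end{equation}
In the first case $\rho(s)$ stands for $(4\pi)^{-d/2}e^{-s/4}$. By Schur's test the adjoints $\varrho_\eps^*$ are uniformly bounded on $L^2$. They converge strongly to the identity, since $\int\mathsf m(z,0,y)dy=1$.

From now on, a quantity \emph{converges} if it has a limit along every sequence $\eps\to0$, even when the regularisation switches between two fixed choices along the sequence. The limit is then independent of the regularisation. Implicit constants never depend on $\eps$.

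\subsection{Decomposition into scales}

Let $\cQ$ be either the identity, in which case $\sigma=2$, or the spatial gradient, in which case $\sigma=1$. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$, and set
\[
\mathsf n_z(x,s)=\vartheta^z(x)^2+s^2,\qquad \chi_n(z,z')=\chi\big(r_n^{-4}\mathsf n_z(z-z')\big).
\]
Multiplication of a kernel by $\chi_n$ is pointwise. Define $G=\chi_{-1}\Gamma$, $K=\cQ G$, the composition $H=K\varrho_\eps$, and for $n\ge0$
\[
K_{\ge n}=\chi_nK,\qquad H_{\ge n}=\mathbf 1_{\{r_n\ge\eps\}}\chi_nH,\qquad K_n=K_{\ge n}-K_{\ge n+1},\qquad H_n=H_{\ge n}-H_{\ge n+1}.
\]
The kernels $K_n$ and $K_{\ge n}$ are supported in $0\le t-t'\le r_n^2$.

\begin{lemma}\label{lem:kernels}
Let $J_n$ be $K_n$ or $H_n$. Then
\[
J_n(z,z-S_{r_n}y)=r_n^{\sigma-D}\,\mathsf j_n(z,r_n,y),
\]
where the functions $\mathsf j_n(z,\delta,y)$, $|\delta|\le1$, are supported in $|y|\le C$, are bounded in $C^\infty$ uniformly in $n$ and $\eps$, and satisfy
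\begin{equation}\label{eq:parity}
\mathsf j_n(z,-\delta,\bar y)=(-1)^\sigma\mathsf j_n(z,\delta,y).
\end{equation}
For fixed $n$ they converge in $C^\infty$. The kernel $(1-\chi_0)H$ is smooth and rapidly decaying, uniformly in $\eps$, and converges.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:heat}, $G(z,z-S_ry)=r^{2-D}\mathsf g(z,r,y)$, where for $y=(x,s)$
\[
\mathsf g(z,\delta,y)=\chi\big(\delta^4\mathsf n_z(y)/16\big)\,\mathbf 1_{\{s>0\}}\,s^{-d/2}\,\mathsf p\big(z,\delta\sqrt s,x/\sqrt s\big).
\]
Hence $K(z,z-S_ry)=r^{\sigma-D}\mathsf k(z,r,y)$, where $\mathsf k$ is $\mathsf g$ or the spatial gradient $(\nabla_y+\delta\nabla_z)\mathsf g$. The function $\mathsf k$ is smooth for $y\ne0$, vanishes for $|S_\delta y|\ge C$, and satisfies \eqref{eq:parity}. It is homogeneous: $\mathsf k(z,\delta,S_ry)=r^{\sigma-D}\mathsf k(z,r\delta,y)$. Therefore
\begin{equation}\label{eq:k}
|\partial_z^{\bl'}\partial_\delta^{\,j}\partial_y^{\bl}\mathsf k(z,\delta,y)|\lesssim|y|^{\sigma-D+j-|\bl|}.
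\end{equation}
Multiplying by $\chi(\mathsf n_z(y))-\chi(16\mathsf n_z(y))$ gives the claims for $K_n$.

For $e=\eps/r\le1$ we have $H(z,z-S_ry)=r^{\sigma-D}\mathsf h^e(z,r,y)$, with
\[
\mathsf h^e(z,\delta,y)=\int\mathsf k(z,\delta,v)\,e^{-D}\,\mathsf m\big(z-S_\delta v,\,e\delta,\,S_{1/e}(y-v)\big)\,dv .
\]
Substituting $v\mapsto\bar v$ shows that $\mathsf h^e$ satisfies \eqref{eq:parity}. On the support of $H_n$ we have $|y|\le C$ and $|y|+e\ge c_0$, for $r=r_n$ and some $c_0>0$. Split $\mathsf k$ smoothly into a part supported in $|v|\le c_0/4$ and a part vanishing near $v=0$.

In the first part $|y-v|+e\ge c_0/2$. So the factor $e^{-D}\mathsf m(\cdots)$ is bounded with all its derivatives, while the $(z,\delta)$-derivatives of $\mathsf k$ are integrable by \eqref{eq:k}. In the second part substitute $v=y-S_ev'$. The integrand becomes a smooth function with polynomially bounded derivatives, times $\mathsf m(\cdot,\cdot,v')$. Both parts are thus bounded in $C^\infty$. As $e\to0$, the first tends to $0$ and the second to $\mathsf k(z,\delta,y)$. For $r=1$ and large $y$ the same splitting gives rapid decay, because $\mathsf k(z,1,\cdot)$ has compact support.
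\end{proof}

Define the kernels \emph{frozen at $w$} by
\[
J_n^w(z,z-S_{r_n}y)=r_n^{\sigma-D}\mathsf j_n(w,0,y),\qquad J^w_{\ge n}=\sum_{j\ge n}J^w_j .
\]
When $A(w)$ is the identity we call them \emph{flat} and write $J_n^\circ$. The flat kernels depend only on $\eps,\phi,\rho,\chi$. The formulae in the proof, at $\delta=0$, show that
\begin{equation}\label{eq:cov}
J_n^w(z,z')=\varkappa\,\det A(w)^{-1/2}\,J_n^\circ\big(A(w)^{-1/2}(x-x'),\,t-t'\big),
\end{equation}
where $\varkappa=1$ if $\sigma=2$ and $\varkappa=A(w)^{-1/2}$ if $\sigma=1$. By Lemma~\ref{lem:kernels},
\begin{equation}\label{eq:J}
|\partial^{\bl}J_n|+|\partial^{\bl}J^w_n|\lesssim r_n^{\sigma-D-|\bl|},\qquad
|\partial^{\bl}(J_n-J_n^w)|\lesssim r_n^{\sigma-D-|\bl|}\,(r_n+|z-w|)
\end{equation}
for derivatives in both variables, and these kernels vanish for $|z-z'|\ge Cr_n$.

\section{Canonical Counterterms}\label{sec:counter}

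In Sections~\ref{sec:forms} and~\ref{sec:force}, $\xi$ is white noise on $\R^{d+1}$. We pass to periodic noise in Section~\ref{sec:sol}.

\subsection{Local forms}\label{sec:forms}

Set $\|\varphi\|_{r,k}=\|\varphi\circ S_r\|_{C^k}$. A \emph{test function} at $(z,r)$, of class $k$, is a function $\psi$ supported in $B(z,r)$ with $\|\psi\|_{r,k}\le r^{-D}$. For $j\ge n$, a partition of unity writes a test function at $(z,r_n)$ as
\begin{equation}\label{eq:pou}
\psi=(r_j/r_n)^D\sum_y\psi_y .
\end{equation}
Here $y$ runs over $O((r_n/r_j)^D)$ points of a parabolic grid of mesh comparable to $r_j$. Each $\psi_y$ is a bounded multiple of a test function at $(y,r_j)$ and is supported in $\operatorname{supp}\psi$. In particular, changing the scale by a bounded factor only affects constants.

A \emph{form} of degree $m\ge0$ is a continuous $m$-linear map $P$ from $C^k$ to distributions of order $k$, for some $k$. We identify homogeneous polynomials with symmetric forms. A \emph{probe} at $(z,r)$ is a deterministic tuple $\bt=(\psi,\varphi_1,\dots,\varphi_m)$, with $\psi$ a test function at $(z,r)$ and $\|\varphi_l\|_{r,k}\le1$. We write
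\[
P(\bt)=\langle P[\varphi_1,\dots,\varphi_m],\psi\rangle,\qquad |P|_{z,r}=\sup_{\bt}|P(\bt)| .
\]

\begin{definition}\label{def:order}
A family of random forms $(P_n,P_n^w)$, indexed by $n\ge0$, $w\in\R^{d+1}$ and implicitly by $\eps$, has \emph{order $\theta$} if the following holds for some $k$. For probes $\bt$ of class $k$ at $(z,r_n)$, the variables $P_n(\bt)$ and $P_n^w(\bt)$ depend only on the restrictions of $\xi$ and the $\varphi_l$ to $B(z,Cr_n)$. Moreover, for all $p<\infty$ and $\kappa>0$,
\begin{enumerate}
\item[(i)] $\|P_n(\bt)\|_{L^p}+\|P^w_n(\bt)\|_{L^p}\lesssim r_n^{\theta-\kappa}$, uniformly in $n,z,w,\bt$;
\item[(ii)] $\|P_n(\bt)-P_n^w(\bt)\|_{L^p}\lesssim r_n^{\theta-\kappa}(r_n+|z-w|)$, with the same uniformity;
\item[(iii)] $P_n(\bt)$ and $P_n^w(\bt)$ converge in $L^p$ for fixed $n,w,\bt$.
\end{enumerate}
\end{definition}

For example, $P_n=P_n^w=\xi$ has degree $0$ and order $-D/2$. Replacing $P_n$ by $P_{n+1}$, symmetrising and taking expectations all preserve the order.

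\begin{lemma}\label{lem:forms}
Let $P$ and $P'$ have orders $\theta$ and $\theta'$.
\begin{enumerate}
\item[(a)] After increasing $k$, properties (i)--(iii) hold with the supremum over $\bt$ inside the $L^p$ norm.
\item[(b)] Let $J$ be $K$ or $H$. Inserting $J_nP_n'$ into one argument of $P_n$, and $J_n^wP_n'^{\,w}$ into the same argument of $P_n^w$, gives a family of order $\theta+\theta'+\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By locality and rescaling, a probe consists of $m+1$ functions supported in a fixed ball. Expand each in a Fourier series on a larger box, and multiply the modes by a cutoff equal to one on the ball. If the probe has class $k'$ much larger than $k$, the decay of the Fourier coefficients gives
\[
|P_n|_{z,r_n}\le\sum_ac_a\,|P_n(\bt_a)| .
\]
Here $(c_a)$ is a fixed summable sequence and the $\bt_a$ are probes of class $k$ and scale $r_n$ near $z$. The same holds for differences of forms. Take $L^p$ norms, and use dominated convergence for (iii).

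(b) By \eqref{eq:J}, each $r_n^{|\bl|-\sigma}\partial_z^{\bl}J_n(z,\cdot)$ is a bounded multiple of a test function at $(z,Cr_n)$, of any prescribed class. So on $B(z,Cr_n)$ the norm $\|\cdot\|_{r_n,k}$ of the inserted function is at most $Cr_n^\sigma\sum_y|P'_n|_{y,r_n}$, with boundedly many $y$ near $z$. Now (i) follows from (a) and H\"older's inequality. For (ii) and (iii), replace the three factors $P,J,P'$ one at a time, using \eqref{eq:J} and Lemma~\ref{lem:kernels} for the kernel.
\end{proof}

\subsection{Counterterms for $\phi^4$ and KPZ}\label{sec:force}

Both equations have the form $(\partial_t-L)u=(-\cQ u)^q+\xi$ with $q=\sigma+1$. Put $\gamma=D/2-\sigma$ and
\[
\ell(i,m)=1+i\sigma-m,\qquad\theta(i,m)=(i-1)\sigma-\ell(i,m)\,\gamma\qquad(i\ge1,\ 0\le m\le1+i\sigma).
\]
In all three cases
\begin{equation}\label{eq:clt}
\theta(i,m)\ge\theta(1,0)=-q\gamma>-D/2 .
\end{equation}
Let $\cR$ be the set of pairs with $\theta\le0$ and $\ell$ even and positive. Let $\omega^{i,m}=\varkappa^{\,i-1+\ell}\det(A)^{-\ell/4}$, with $\varkappa$ as in \eqref{eq:cov}. Writing $A=a$ when $d=1$, one finds:
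\begin{center}
\begin{tabular}{l|cccc|l|l|l}
 & $d$ & $\sigma$ & $q$ & $\gamma$ & $\cR$ & $\theta$ on $\cR$ & $\omega$ on $\cR$\\ \hline
$\phi^4_2$ & 2&2&3&$0$ & $(1,1)$ & $0$ & $\det(A)^{-1/2}$\\
$\phi^4_3$ & 3&2&3&$1/2$ & $(1,1),\ (2,1)$ & $-1,\ 0$ & $\det(A)^{-1/2},\ \det(A)^{-1}$\\
KPZ & 1&1&2&$1/2$ & $(1,0),\ (2,1),\ (3,0)$ & $-1,\ 0,\ 0$ & $a^{-3/2},\ a^{-2},\ a^{-4}$
\end{tabular}
\end{center}
With a formal parameter $\lambda$ and constants $\alpha^{i,m}_\eps$ chosen below, let
\begin{equation}\label{eq:bare}
F_\infty[\varphi]=\lambda(-\varphi)^q+\sum_{(i,m)\in\cR}\lambda^i\alpha_\eps^{i,m}\,\omega^{i,m}\varphi^m .
\end{equation}
Set $X_n=H_n\xi$ and $X_{\ge n}=H_{\ge n}\xi$. The \emph{effective force} $F_n=\sum_{i\ge1}\lambda^iF_n^i$ is the unique formal power series solving
\begin{equation}\label{eq:eff}
F_n[\varphi]=F_\infty\big[\varphi+X_{\ge n}+K_{\ge n}F_n[\varphi]\big].
\end{equation}
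We write $F_n^{i,m}$ for the part of $F^i_n$ that is homogeneous of degree $m$ in $\varphi$. The frozen force $F_n^w$ is defined in the same way from $K^w,H^w,\omega(w)$, and the flat force $F_n^\circ$ from $K^\circ,H^\circ,1$.

The following facts are read off by iterating \eqref{eq:eff}.
\begin{itemize}
\item $F_n^i[\varphi](z)$ depends only on $\xi$ and $\varphi$ in $B(z,C_ir_n)$, and on $\varphi$ only at times in $[t-(i-1)r_n^2,\,t]$.
\item Each term of $F_n^{i,m}$ contains $i-1$ kernels $K_{\ge n}$ and $\ell(i,m)$ factors $X_{\ge n}$, if a counterterm with index $(i',m')$ is counted as $i'-1$ kernels and $\ell(i',m')$ factors. In particular $\E F_n^{i,m}=0$ for odd $\ell$, by the symmetry $\xi\mapsto-\xi$.
\item For fixed $\eps$ and $n\to\infty$, $F_n^i[\varphi]\to F_\infty^i[\varphi]$ uniformly in $z$ and in bounded $\varphi$. Indeed $X_{\ge n}=0$ for $r_n<\eps$, and $K_{\ge n}$ has norm $O(r_n^\sigma)$ on $L^\infty$.
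\end{itemize}
We also have the flow equation
\begin{equation}\label{eq:flow}
F_{n+1}[\varphi]=F_n\big[\varphi-X_n-K_nF_{n+1}[\varphi]\big].
\end{equation}
To see this, let $f=F_{n+1}[\varphi]$ and $\varphi'=\varphi-X_n-K_nf$. Then $\varphi'+X_{\ge n}+K_{\ge n}f=\varphi+X_{\ge n+1}+K_{\ge n+1}f$, so $f$ solves the equation that defines $F_n[\varphi']$.

Say that $(i',m')$ \emph{precedes} $(i,m)$ if $i'<i$, or if $i'=i$ and $m'>m$. The flat force is stationary, and $F_0^{\circ;i,m}[1]-\alpha_\eps^{i,m}$ involves only preceding constants. We can therefore define the constants recursively by
\begin{equation}\label{eq:bphz}
\E F_0^{\circ;i,m}[1]=0,\qquad(i,m)\in\cR .
\end{equation}
They do not depend on $L$. For KPZ, dropping the scale index,
\[
F^{\circ;2,1}_0[1]=\alpha_\eps^{2,1}+2K^\circ\big((X^\circ)^2+\alpha_\eps^{1,0}\big)+4X^\circ K^\circ X^\circ .
\]
The kernel $K^\circ$ is odd in space and the covariance of $X^\circ$ is even, so $\alpha^{2,1}_\eps=0$ for KPZ.

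By \eqref{eq:cov}, the substitution $x=A(w)^{1/2}x'$ turns the operator $K^w_{\ge n}$ into $\varkappa K_{\ge n}^\circ$, and turns $X^w_{\ge n}$ into $\varkappa\det A(w)^{-1/4}X_{\ge n}^\circ$ in law. Counting factors gives
\begin{equation}\label{eq:omega}
\E F_n^{w;i,m}[1]=\omega^{i,m}(w)\,\E F_n^{\circ;i,m}[1].
\end{equation}

\begin{prop}\label{prop:main}
For all $(i,m)$, the family $(F_n^{i,m},F_n^{w;i,m})$ has order $\theta(i,m)$.
\end{prop}

\begin{proof}
The first pair is $(1,q)$, for which $F_n^{1,q}[\varphi]=(-\varphi)^q$ has order $0$. Fix a later pair $(i,m)$, assume the claim for all preceding pairs, and drop $(i,m)$ from the notation. Locality was noted above. Let $\Delta_j=F_j-F_{j+1}$, so that for fixed $\eps$
\[
F_n=F_\infty+\sum_{j\ge n}\Delta_j .
\]

\emph{Step 1: $\Delta$ has order $\theta$.} Expand \eqref{eq:flow}. Then $\Delta_j$ is a finite linear combination of preceding forms $F_j^{i_0,m_0}$, with some arguments replaced by $X_j=H_j\xi$ or by $K_jF_{j+1}^{i',m'}$, where $i'<i$. Lemma~\ref{lem:forms}(b) applies, and the orders add up correctly because
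\[
\theta(i_0,m_0)-\gamma=\theta(i_0,m_0-1),\qquad
\theta(i_0,m_0)+\theta(i',m')+\sigma=\theta(i_0+i',m_0+m'-1).
\]

Now fix a probe $\bt$ at $(z,r_n)$. For $j\ge n$, \eqref{eq:pou} gives
\begin{equation}\label{eq:split}
\Delta_j(\bt)=(r_j/r_n)^D\sum_y\Delta_j(\psi_y,\varphi_1,\dots,\varphi_m),
\end{equation}
and each term is $O(r_j^{\theta-\kappa})$ in $L^p$. Every bound in Steps 2 and 3 also holds for $\Delta^w$. It holds for $\Delta-\Delta^w$ with the extra factor $r_n+|z-w|$, because $r_j+|y-w|\lesssim r_n+|z-w|$. All series below are dominated uniformly in $\eps$ and their terms converge, so (iii) will be automatic.

\emph{Step 2: fluctuations.} The term indexed by $y$ in \eqref{eq:split} depends only on the noise in $B(y,Cr_j)$. The terms therefore fall into a bounded number of classes, each consisting of independent variables. For $M$ independent centred variables and $p\ge2$, the Marcinkiewicz--Zygmund inequality gives $\|\sum Z_a\|_{L^p}\le C_pM^{1/2}\max\|Z_a\|_{L^p}$. Hence
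\[
\|\Delta_j(\bt)-\E\Delta_j(\bt)\|_{L^p}\lesssim(r_j/r_n)^{D/2}\,r_j^{\theta-\kappa}.
\]
By \eqref{eq:clt}, for small $\kappa$ the sum over $j\ge n$ is $O(r_n^{\theta-\kappa})$. As $F_\infty$ is deterministic, $F_n-\E F_n$ has order $\theta$.

\emph{Step 3: expectations for $(i,m)\notin\cR$.} Here $F_\infty=0$. If $\ell$ is odd, then $\E F_n=0$. Otherwise $\theta>0$, and the bound $|\E\Delta_j(\bt)|\lesssim r_j^{\theta-\kappa}$ from \eqref{eq:split} sums to $O(r_n^{\theta-\kappa})$.

\emph{Step 4: expectations for $(i,m)\in\cR$.} Here $m\le1$. Let $\mathsf c_j=\E\Delta_j^\circ[1]$. By \eqref{eq:omega} we have $\E\Delta_j^w[1]=\mathsf c_j\,\omega(w)$. So by Step 1 each $\mathsf c_j$ converges and is $O(r_j^{\theta-\kappa})$. By \eqref{eq:bphz}, $\alpha_\eps=-\sum_{j\ge0}\mathsf c_j$. Therefore
\[
\E F_n[\varphi]=-\sum_{j<n}\mathsf c_j\,\omega\varphi^m+\sum_{j\ge n}\tilde\Delta_j[\varphi],\qquad
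\tilde\Delta_j[\varphi]:=\E\Delta_j[\varphi]-\mathsf c_j\,\omega\varphi^m,
\]
and likewise for the frozen force, with $\omega(w)$ in place of $\omega$. The first sum has order $\theta$, since $\theta\le0$ and $\omega$ is Lipschitz. The family $\tilde\Delta$ has order $\theta$ and satisfies $\tilde\Delta_j^w[1]=0$. It remains to sum it over $j\ge n$.

Suppose that $\theta=0$. Property (ii) for $\tilde\Delta$, with frozen point $y$, gives $|\langle\tilde\Delta_j[1],\psi_y\rangle|\lesssim r_j^{1-\kappa}$. If $m=1$, write $\varphi=\varphi(y)+(\varphi-\varphi(y))$ in the term $y$ of \eqref{eq:split}. On $B(y,Cr_j)$ the second summand has norm $O(r_j/r_n)$ at scale $r_j$, and we apply (i) and (ii) to it. For both values of $m$ this yields
\[
|\tilde\Delta_j(\bt)|+|\tilde\Delta^w_j(\bt)|\lesssim\frac{r_j^{1-\kappa}}{r_n},\qquad
|\tilde\Delta_j(\bt)-\tilde\Delta^w_j(\bt)|\lesssim\frac{r_j^{1-\kappa}}{r_n}\,(r_n+|z-w|).
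\]
Summing over $j\ge n$ gives (i) and (ii).

Suppose that $\theta=-1$, so that $(i,m)=(1,q-2)$ and $2\sigma-D=-1$. Then
\[
\E\Delta_j[\varphi]=(-1)^q\tbinom q2\big(\E X_{\ge j}^2-\E X_{\ge j+1}^2\big)\varphi^m .
\]
The kernels $H_j$ and $H_{\ge j+2}$ have disjoint supports, so the bracket equals $\int H_j(H_j+2H_{j+1})(z,z')\,dz'$. Let $\mathsf h_j$ be the function that Lemma~\ref{lem:kernels} associates with $H_j$. The integral is $r_j^{-1}\mathsf v_j(z,r_j)$, where
\[
\mathsf v_j(z,\delta)=\int\mathsf h_j(z,\delta,y)\big(\mathsf h_j(z,\delta,y)+2^{1+D-\sigma}\mathsf h_{j+1}(z,\delta/2,S_2y)\big)\,dy .
\]
Its frozen counterpart is $r_j^{-1}\mathsf v_j(w,0)$. The function $\mathsf v_j$ is bounded in $C^2$, and it is even in $\delta$ by \eqref{eq:parity}. Hence $\tilde\Delta_j^w=0$, and
\[
\tilde\Delta_j[\varphi](z)=(-1)^q\tbinom q2\,r_j^{-1}\big(\mathsf v_j(z,r_j)-\mathsf v_j(z,0)\big)\varphi^m(z)=O(r_j).
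\]
The sum over $j\ge n$ is $O(r_n)$, which gives (i) and (ii).
\end{proof}

\subsection{Counterterms for g-PAM}

Let $d=2$ and let $\xi$ be spatial white noise on $\T^2$. A hat on a kernel denotes its integral over $t'$. For $\cQ=\nabla$, the flat kernel $\hat H^\circ_{\ge0}$ is a radial vector field. We may thus define $\alpha_\eps$ by $\int_{\R^2}\hat H^\circ_{\ge0}\otimes\hat H^\circ_{\ge0}=\alpha_\eps\mathrm{Id}$. Set
\[
V=G\xi_\eps,\qquad R=(\partial_t-L)V-\xi_\eps,\qquad W_{ij}=\partial_iV\partial_jV-\alpha_\eps\det(A)^{-1/2}a^{ij}.
\]

\begin{lemma}\label{lem:pam}
For every $\kappa\in(0,1)$, the triple $(V,R,W)$ converges in probability in
\[
C([0,1],\cC^{1-\kappa})\times C([0,1]\times\T^2)\times L^4([0,1],\cC^{-\kappa}).
\]
\end{lemma}

\begin{proof}
The field $R$ is obtained by applying a smooth, compactly supported kernel to $\xi_\eps$, so it converges. Taking $\cQ$ to be the identity, $V=(1-\chi_0)H\xi+\sum_nH_n\xi$. By \eqref{eq:J}, $\|\partial^{\bl}H_n\xi(z)\|_{L^p}\lesssim r_n^{1-|\bl|}$, and each term converges. Sobolev embedding with large $p$ gives the claim for $V$.

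Now take $\cQ=\nabla$, so that $\nabla V=\hat H\xi$. Summing \eqref{eq:J} over $n$ gives
\[
|\hat H(z,x')|+|\hat H^z_{\ge0}(z,x')|\lesssim|x-x'|^{-1},\qquad
|(\hat H-\hat H^z_{\ge0})(z,x')|\lesssim\log(2+|x-x'|^{-1}).
\]
These kernels converge for $x\ne x'$ and decay rapidly, so periodising them adds only bounded, convergent terms. By \eqref{eq:cov},
\[
\int\hat H^z_{\ge0}\otimes\hat H^z_{\ge0}\,dx'=\alpha_\eps\det A(z)^{-1/2}A(z)^{-1}.
\]
Hence $\E W$ is bounded, and converges pointwise by dominated convergence.

The remainder $W-\E W$ is the Wick square of $\nabla V$. At a fixed time, the covariance of $\nabla V$ at $x$ and $x'$, taken for any two values of $\eps$, is $O(\log(2+|x-x'|^{-1}))$ and converges for $x\ne x'$. By Wick's formula and equivalence of moments, $W-\E W$ tested at spatial scale $r$ is $O(\log(2/r))$ in $L^p$ and converges in $L^p$. So $W$ converges in $L^p(\Omega\times[0,1];B^{-\kappa/2}_{p,p})$. For large $p$ this Besov space embeds in $\cC^{-\kappa}$.
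\end{proof}

\section{Estimates on solutions}\label{sec:sol}

We return to $\phi^4$ and KPZ, now with space-time white noise on $\T^d\times\R$. Let $\beta\in(\frac12,\frac2q)$ and $u_0\in\cC^{2-\sigma-\beta}$. Since $\beta<1$, we can fix $\mu$, $\nu$ and an integer $N\ge3$ with
\begin{equation}\label{eq:param}
q\beta<\mu<\min(2,\sigma+\beta),\qquad\sigma+\beta-\mu<\nu<\sigma(1-\beta),\qquad(N+1)\nu>\sigma+\beta .
\end{equation}
Fix $k$ so that Lemma~\ref{lem:forms}(a) applies to all $F^{i,m}$ with $i\le N$. For a time interval $I$, let $\|\varphi\|_{n,I}$ be the norm $\|\varphi\|_{r_n,k}$ restricted to $\R^d\times I$. Let $|f|_{n,I}$ be the supremum of $|\langle f,\psi\rangle|$ over test functions of scale $r_n$ supported in $\R^d\times I$.

\subsection{The data}

Let
\[
Y=\Gamma(\mathbf 1_{\{t>0\}}\xi_\eps),\qquad h_n=\cQ(\Gamma_{t,0}u_0+Y)-X_{\ge n}.
\]
Choose $n_0$ so large that, for $n\ge n_0$ and $i\le N$, the ball on which $|F_n^{i,m}|_{z,r_n}$ depends embeds in $\T^d\times\R$. For such $n$ the conclusions of Proposition~\ref{prop:main} and Lemma~\ref{lem:forms}(a) for $F^{i,m}_n$ remain true with periodic noise, since the relevant laws are unchanged. Let $\bX_\eps=(X_n,h_n,F_n^{i,m})_{n\ge n_0,\,i\le N}$, with the norm
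\[
\|\bX_\eps\|=\sup_{n\ge n_0}\Big(r_n^\beta\|X_n\|_{n,[0,1]}+r_n^\beta\|h_n\|_{n,[r_n^2,1]}+\max_{i,m}\ r_n^{\sigma+\beta-i\nu-m\beta}\sup_{z\in\T^d\times[-1,2]}|F_n^{i,m}|_{z,r_n}\Big).
\]

\begin{lemma}\label{lem:data}
The data $\bX_\eps$ converge in probability in this norm. The process $Y$ converges in probability in $C([0,1],H^{-s}(\T^d))$ for large $s$, and uniformly if $d=1$.
\end{lemma}

\begin{proof}
The supremum over $z$ is controlled by a maximum over $O(r_n^{-D})$ grid points, which costs a factor $r_n^{-D/p}$ in $L^p$. Since $\gamma<\beta$,
\[
\theta(i,m)-m\beta\ge i\sigma(1-\beta)-\sigma-\beta>i\nu-\sigma-\beta .
\]
So for large $p$ the last term in the norm is bounded in $L^p$ by a positive power of $r_n$. It also converges for each $n$, which proves the claim for the $F_n^{i,m}$.

The same argument, with Sobolev embedding on boxes of size $r_n$, applies to any Gaussian field whose derivatives $\partial^{\bl}$ converge pointwise in $L^2(\Omega)$ and have norm $O(r_n^{-\gamma-\kappa-|\bl|})$ there. For $X_n$ this is Lemma~\ref{lem:kernels}. For $h_n$ write
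\[
\cQ Y-X_{\ge n}=(\cQ\Gamma-K)\mathbf 1_{\{t'>0\}}\xi_\eps-K\mathbf 1_{\{t'\le0\}}\xi_\eps+(1-\chi_0)H\xi+\sum_{j<n}X_j .
\]
The first and third kernels are smooth in $z$ and decay rapidly. In the second, $|z-z'|\ge\sqrt t\ge r_n$, so by \eqref{eq:k} its derivative $\partial_z^{\bl}$ has $L^2$ norm $O(r_n^{-\gamma-\kappa-|\bl|})$. Now use that $\varrho_\eps^*$ is bounded and strongly convergent on $L^2$. The term $\cQ\Gamma_{t,0}u_0$ does not depend on $\eps$ and is bounded by \eqref{eq:smooth}.

The same properties of $\varrho^*_\eps$ show that $\langle Y(t),\psi\rangle$ converges in $L^2(\Omega)$, with increments $O(|t-t'|^{1/2}\|\psi\|_{C^2})$. If $d=1$, then $Y(z)$ converges in $L^2(\Omega)$, with increments $O(|z-z'|^{1/2})$ by \eqref{eq:k}. Kolmogorov's criterion concludes the proof.
\end{proof}

\subsection{A stability estimate}

Set $\lambda=1$ in \eqref{eq:bare} and consider
\begin{equation}\label{eq:ren}
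(\partial_t-L)u_\eps=F_\infty[\cQ u_\eps]+\xi_\eps,\qquad u_\eps(0)=u_0 .
\end{equation}
For fixed $\eps$ this is a classical problem. By \eqref{eq:smooth} and $q\beta<2$, a contraction argument gives a unique local mild solution with $|\cQ u_\eps|\le C_\eps t^{-\beta/2}$. It is global by the maximum principle, applied to $u_\eps$ and, for KPZ, then to $\partial_xu_\eps$. Define
\[
f=\mathbf 1_{\{t>0\}}F_\infty[\cQ u_\eps],\qquad v_n=(\cQ\Gamma-K_{\ge n})f,\qquad\varphi_n=h_n+v_n .
\]
Then, for $t>0$,
\begin{equation}\label{eq:phi}
u_\eps=\Gamma_{t,0}u_0+Y+\Gamma f,\qquad
\cQ u_\eps=\varphi_n+X_{\ge n}+K_{\ge n}f,\qquad
\varphi_{n+1}=\varphi_n+X_n+K_nf .
\end{equation}
For $T\le1$ put $I_n=(4Nr_n^2,T]$ and
\[
[f]_T=\sup_{n\ge0}r_n^\mu|f|_{n,I_n},\qquad[v]_T=\sup_{n\ge0}r_n^\beta\|v_n\|_{n,(-\infty,T]} .
\]
For fixed $\eps$ we have $[f]_1<\infty$, since $|f|\le C_\eps t^{-q\beta/2}$.

\begin{lemma}\label{lem:schauder}
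There is $\kappa_1>0$ such that, for any periodic integrable $f$ vanishing for $t\le0$, with $v_n$ defined as above,
\[
\sup_{t\le T}|\Gamma f|\lesssim[f]_T,\qquad r_n^\beta\|v_n\|_{n,(-\infty,T]}\lesssim r_n^{\kappa_1}[f]_T ,
\]
uniformly in $n$ and $T\le1$.
\end{lemma}

\begin{proof}
Let $\psi$ be a test function of scale $r_n$ supported in $\{t\le T\}$. Take a partition of unity $(\varsigma_j)_{j\ge n}$ of $(0,\infty)$, smooth at scale $r_j^2$, with $\varsigma_j$ supported in $t>4Nr_j^2$ and, for $j>n$, in $t\le32Nr_j^2$. Only $O((r_n/r_j)^d)$ terms of \eqref{eq:pou} are nonzero for $\varsigma_j\psi$. Since $\mu<2$,
\[
|\langle f,\psi\rangle|\lesssim\sum_{j\ge n}(r_j/r_n)^2r_j^{-\mu}[f]_T\lesssim r_n^{-\mu}[f]_T .
\]
The kernels are non-anticipative, so \eqref{eq:J} gives $\|K_jf\|_{j,(-\infty,T]}\lesssim r_j^{\sigma-\mu}[f]_T$. The smooth kernel $\cQ\Gamma-K_{\ge0}$ contributes $O([f]_T)$. Sum over $j<n$ and use $\mu<\sigma+\beta$ to get the second bound. For the first, take $\cQ$ to be the identity and sum over all $j$.
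\end{proof}

\begin{prop}\label{prop:stab}
For every $M$ there are $T,C_M>0$ with the following property. If $\|\bX_\eps\|\le M$ and $\|\bX_{\eps'}\|\le M$, then the corresponding functions $f,f'$ satisfy
\[
[f-f']_T\le C_M\|\bX_\eps-\bX_{\eps'}\| .
\]
\end{prop}

\begin{proof}
Implicit constants may depend on $M$. Take $T\le4Nr_{n_0}^2$. We only consider those $n$ for which $I_n$ is nonempty, so $n>n_0$ and $r_n^2\le T$. Let $\cF_n=\sum_{i\le N}F_n^i$ and $\zeta_n=f-\cF_n[\varphi_n]$.

\emph{Step 1: a recursion for $\zeta_n$.} Suppose that $[v]_T\le1$, so that $\|\varphi_n\|_{n,[r_n^2,T]}\lesssim r_n^{-\beta}$. For any $\varphi$ with $\|\varphi\|_n\lesssim r_n^{-\beta}$, the definition of $\|\bX_\eps\|$ and \eqref{eq:J} give
\begin{equation}\label{eq:rules}
|F_n^i[\varphi]|_n\lesssim r_n^{i\nu-\sigma-\beta},\qquad
|\mathrm DF^i_n[\varphi]\tilde\varphi|_n\lesssim r_n^{i\nu-\sigma}\|\tilde\varphi\|_n,\qquad
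\|K_ng\|_n\lesssim r_n^\sigma|g|_n .
\end{equation}
Here the output is measured on an interval ending at $T$, and the inputs on that interval extended by $Nr_n^2$ to the left. Values of the inputs outside the extended interval are irrelevant, and can be replaced by an extension of comparable norm. Starting from $I_n$, all inputs below are needed only on $I_{n+1}=(Nr_n^2,T]$.

Let $\tilde\varphi_n=\varphi_{n+1}-X_n-K_n\cF_{n+1}[\varphi_{n+1}]$. Its norm is $O(r_n^{-\beta})$ by \eqref{eq:rules}, and $\tilde\varphi_n-\varphi_n=K_n\zeta_{n+1}$ by \eqref{eq:phi}. Thus
\begin{equation}\label{eq:rec}
\zeta_n-\zeta_{n+1}=E_n+\Lambda_n\zeta_{n+1},
\end{equation}
where
\[
E_n=\cF_{n+1}[\varphi_{n+1}]-\cF_n[\tilde\varphi_n],\qquad
\Lambda_n=\int_0^1\mathrm D\cF_n\big[\varphi_n+s(\tilde\varphi_n-\varphi_n)\big]K_n\,ds .
\]
Expand $E_n$ as a polynomial in $\varphi_{n+1}$ and the data, and give $F^i$ the weight $\lambda^i$. By \eqref{eq:flow}, all terms of weight at most $N$ cancel. Hence, by \eqref{eq:rules},
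\begin{equation}\label{eq:EL}
|E_n|_{n,I_n}\lesssim r_n^{(N+1)\nu-\sigma-\beta},\qquad|\Lambda_ng|_{n,I_n}\lesssim r_n^\nu|g|_{n+1,I_{n+1}} .
\end{equation}
Both exponents are positive by \eqref{eq:param}.

\emph{Step 2: a bound on $f$.} For fixed $\eps$ and $\tau>0$, \eqref{eq:phi} shows that $\varphi_n\to\cQ u_\eps$ uniformly on $\{\tau\le t\le T\}$. Hence $\zeta_n\to0$ uniformly there, and
\[
Z_\tau=\sup_n|\zeta_n|_{n,(\tau+4Nr_n^2,T]}<\infty .
\]
The bounds \eqref{eq:EL} also hold on these shortened intervals. By \eqref{eq:pou}, $|\cdot|_{n,I}\lesssim|\cdot|_{j,I}$ uniformly in $j\ge n$. Summing \eqref{eq:rec} over $j\ge n$ therefore gives $Z_\tau\lesssim1+T^{\nu/2}Z_\tau$. For small $T$ we absorb the last term and let $\tau\to0$, to get $\sup_n|\zeta_n|_{n,I_n}\lesssim1$. With $\kappa_2=\mu+\nu-\sigma-\beta>0$, the identity $f=\cF_n[\varphi_n]+\zeta_n$ now gives
\[
[f]_T\lesssim T^{\kappa_2/2}.
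\]
By Lemma~\ref{lem:schauder}, $[v]_T\le1$ thus implies $[v]_T\le\frac12$ for all $T$ below a threshold depending only on $M$. The map $T\mapsto[v]_T$ vanishes at $0$. It is continuous, because each $v_n$ is smooth and the terms of the supremum tend to $0$ uniformly, again by Lemma~\ref{lem:schauder}. So $[v]_T\le1$ holds up to that threshold.

\emph{Step 3: differences.} Let $\mathfrak d=\|\bX_\eps-\bX_{\eps'}\|+[v-v']_T$. The objects $E_n$, $\Lambda_n$ and $\cF_n[\varphi_n]$ are polynomials in the data and in $\varphi_n,\varphi_{n+1}$. Their differences therefore satisfy the bounds above with an extra factor $\mathfrak d$. Subtract the two recursions \eqref{eq:rec}, write
\[
\Lambda_n\zeta_{n+1}-\Lambda_n'\zeta'_{n+1}=\Lambda_n(\zeta_{n+1}-\zeta'_{n+1})+(\Lambda_n-\Lambda_n')\zeta'_{n+1},
\]
and sum as in Step 2. This gives $\sup_n|\zeta_n-\zeta'_n|_{n,I_n}\lesssim\mathfrak d$, and then $[f-f']_T\lesssim T^{\kappa_2/2}\mathfrak d$. By Lemma~\ref{lem:schauder}, $[v-v']_T\lesssim[f-f']_T$, and this term is absorbed for small $T$.
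\end{proof}

\section{Main results}\label{sec:results}

In the following theorems $\xi_\eps$ is either of the regularisations \eqref{eq:reg}, and $u_\eps(0)=u_0$. The constants depend on $\phi$ and $\rho$ but not on $L$. They differ from those in \cite{Sin23} by normalising factors, which we have absorbed. In each case the time $T$ and the limit $u$ are the same for all regularisations.

\begin{theorem}\label{thm:pam}
Let $\xi$ be spatial white noise on $\T^2$, let $f_{ij},g\in C^\infty(\R)$, and let $u_0\in\cC^\eta$ with $\eta>0$. There are constants $\alpha_\eps$ and a random $T>0$ such that the solutions of
\[
(\partial_t-L)u_\eps=\sum_{i,j}f_{ij}(u_\eps)\Big(\partial_iu_\eps\partial_ju_\eps-\frac{\alpha_\eps\,a^{ij}}{\sqrt{\det A}}\,g^2(u_\eps)\Big)+g(u_\eps)\Big(\xi_\eps-\frac{2\alpha_\eps}{\sqrt{\det A}}\,g'(u_\eps)\Big)
\]
exist on $[0,T]$ with probability tending to one, and converge uniformly on $[0,T]\times\T^2$, in probability, to a limit $u$.
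\end{theorem}

\begin{proof}
We may assume $\eta\le\frac12$. Suppose first that $g$ has compact support. Let $\Phi(s,v)$ be its flow, so that $\Phi_s=g(\Phi)$, $\Phi(0,v)=v$ and $\Phi_v>0$. With $V,R,W$ as in Lemma~\ref{lem:pam}, write $u_\eps=\Phi(V,v)$. We sum over repeated indices and evaluate $g,f_{ij}$ at $\Phi$. The chain rule gives $\partial_iu_\eps=g\,\partial_iV+\Phi_v\partial_iv$ and
\begin{align*}
(\partial_t-L)u_\eps={}&g\,(\xi_\eps+R)+\Phi_v(\partial_t-L)v+c\,(Vg+v\Phi_v-\Phi)\\
&-a_{ij}\big(gg'\,\partial_iV\partial_jV+2\Phi_{sv}\,\partial_iV\partial_jv+\Phi_{vv}\,\partial_iv\,\partial_jv\big).
\end{align*}
Since $a_{ij}a^{ij}=2$, the equation is equivalent to $(\partial_t-L)v=\mathcal N(v)$ with $v(0)=\Phi(-V(0),u_0)$, where
\begin{align*}
\Phi_v\,\mathcal N(v)={}&(g^2f_{ij}+gg'a_{ij})W_{ij}+\big(g\Phi_v(f_{ij}+f_{ji})+2\Phi_{sv}a_{ij}\big)\partial_iV\partial_jv\\
&+(\Phi_v^2f_{ij}+\Phi_{vv}a_{ij})\partial_iv\,\partial_jv-gR-c\,(Vg+v\Phi_v-\Phi).
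\end{align*}
The noise has disappeared and all remaining products are classical. Let $\kappa=\eta/8$ and consider continuous functions with finite norm
\[
\|v\|=\sup_{0<t\le T}\Big(\|v(t)\|_\eta+t^{(1+2\kappa-\eta)/2}\|v(t)\|_{1+2\kappa}\Big).
\]
Multiplication is continuous from $\cC^{2\kappa}\times\cC^{-\kappa}$ to $\cC^{-\kappa}$, and composition with a smooth function is locally Lipschitz on $\cC^\eta$. So for $v$ and $(V,R)$ in bounded sets,
\[
\|\mathcal N(v)(t)\|_{-\kappa}\lesssim\|W(t)\|_{-\kappa}+t^{\eta-1-2\kappa},
\]
with corresponding Lipschitz bounds in $v$ and $(V,R,W)$. By \eqref{eq:smooth} and H\"older's inequality, for $\eta'\in\{\eta,1+2\kappa\}$,
\[
\int_0^t\|\Gamma_{t,s}\mathcal N(v)(s)\|_{\eta'}\,ds\lesssim t^{(\eta-\eta')/2}\,t^{\kappa}\,\big(1+\|W\|_{L^4\cC^{-\kappa}}\big).
\]
The mild formulation is therefore a contraction on a ball, for a time $T$ depending only on a bound for $(V,R,W)$ and $v(0)$. Its fixed point depends continuously on these data. By Lemma~\ref{lem:pam}, $v$ and $u_\eps=\Phi(V,v)$ converge uniformly in probability, up to a time determined by the limiting data.

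For general $g$, multiply it by a cutoff equal to one on $\{|u|\le\|u_0\|_{L^\infty}+2\}$. The resulting limit $u$ is continuous, so we can decrease $T$ until $|u|\le\|u_0\|_{L^\infty}+1$ on $[0,T]$. With probability tending to one, $u_\eps$ then stays in the region where $g$ was not changed.
\end{proof}

\begin{theorem}\label{thm:phi}
Let $d\in\{2,3\}$, let $\xi$ be space-time white noise on $\T^d\times\R$, and let $u_0\in\cC^\eta$ with $\eta>-\frac23$. There are constants $\alpha_\eps,\alpha'_\eps$, with $\alpha_\eps'=0$ if $d=2$, and a random $T>0$ such that the solutions of
\[
(\partial_t-L)u_\eps=-u_\eps^3+\Big(\frac{3\alpha_\eps}{\sqrt{\det A}}-\frac{9\alpha'_\eps}{\det A}\Big)u_\eps+\xi_\eps
\]
converge in probability in $C([0,T],\mathcal D'(\T^d))$ to a limit $u$.
\end{theorem}

\begin{theorem}\label{thm:kpz}
Let $\xi$ be space-time white noise on $\T\times\R$, and let $u_0\in\cC^\eta$ with $\eta>0$. There are constants $\alpha_\eps,\alpha_\eps'$ and a random $T>0$ such that the solutions of
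\[
(\partial_t-L)u_\eps=(\partial_xu_\eps)^2-\alpha_\eps\,a^{-3/2}-\alpha'_\eps\,a^{-4}+\xi_\eps
\]
converge uniformly on $[0,T]\times\T$, in probability, to a limit $u$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:phi} and~\ref{thm:kpz}]
Take the constants from \eqref{eq:bphz}. For $\phi^4$, set $3\alpha_\eps=\alpha_\eps^{1,1}$ and, if $d=3$, $9\alpha'_\eps=-\alpha_\eps^{2,1}$. For KPZ, set $\alpha_\eps=-\alpha_\eps^{1,0}$ and $\alpha'_\eps=-\alpha_\eps^{3,0}$, and recall that $\alpha_\eps^{2,1}=0$. Both equations are then \eqref{eq:ren}. The assumptions on $\eta$ allow us to choose $\beta\in(\frac12,\frac2q)$ with $u_0\in\cC^{2-\sigma-\beta}$.

By Lemma~\ref{lem:data}, $\bX_\eps$ converges in probability to some $\bX$. Let $M$ be the least integer larger than $\|\bX\|+1$, and let $T$ be the time given by Proposition~\ref{prop:stab}. With probability tending to one, $\|\bX_\eps\|\le M$. Proposition~\ref{prop:stab} and Lemma~\ref{lem:schauder} then show that $\Gamma f$ is Cauchy in probability for the uniform norm on $[0,T]\times\T^d$. Since $u_\eps=\Gamma_{t,0}u_0+Y+\Gamma f$, the convergence of $u_\eps$ follows from that of $Y$ in Lemma~\ref{lem:data}. All of this holds along sequences that alternate between two regularisations, so $T$ and $u$ do not depend on the choice.
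\end{proof}

\end{document}
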